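\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Solvable TASEPs and the KP-Forced KPZ Fixed Point]{The Hirota Equation as a Solvability Condition for TASEP, and the KPZ Fixed Point Forced by KP Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

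\begin{document}
\begin{abstract}
We consider TASEP with jump rates that depend arbitrarily on the particle, its position and the time. We prove that its one-point distributions obey a bilinear equation of Hirota type if and only if the rates themselves come from a solution of the Hirota equation. The rates at time zero may be any positive array, and all these models have determinantal transition probabilities. Under 1:2:3 scaling we obtain the KPZ fixed point with a height-dependent forcing $\phi(t,x,\hh)$. When $\phi$ is a regular solution of KP-II, for example a multi-soliton or finite-gap wave, we give Fredholm determinant formulas for this process, and we show that $\phi+\partial_r^2\log\PP(\hh(t,x)\le r)$ again solves KP-II. As an application, we show that a soliton captures the interface with an explicit probability and then holds it in an explicit stationary state.
\end{abstract}
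\maketitle
\tableofcontents

\section{Introduction}
The growth equation written down by Kardar, Parisi and Zhang in 1986 \cite{KPZ} gave its name to a universality class whose scaling limits are the KPZ fixed point \cite{MQR} and the directed landscape \cite{DOV}. Quastel and Remenik \cite{QR} found that the one-point distribution function of the fixed point is a tau function of the Kadomtsev--Petviashvili (KP) equation. The Toda lattice plays the same role for polynuclear growth \cite{PNG}. Rodriguez \cite{R25} derived bilinear equations for six more models. The one for the totally asymmetric simple exclusion process (TASEP) reads, in suitable coordinates,
\begin{equation}\label{H}
\tau_{i-1,j-1}\partial_t\tau_{ij}-\tau_{ij}\partial_t\tau_{i-1,j-1}
=\tau_{i-1,j}\tau_{i,j-1}-\tau_{ij}\tau_{i-1,j-1}.
\end{equation}
He then obtained matrix equations for eighteen models \cite{R26}. In all of these works the equation is extracted from a determinant formula that was already known, and \cite[Remark 1.2]{QR} asks why a closed equation should exist in the first place.

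We go in the opposite direction, from the equation to the model. Every positive solution of \eqref{H} defines an exactly solvable TASEP, and these are the only rates for which a bilinear equation of this shape holds. The reason is that free motion and blocking give two linear equations whose compatibility condition is \eqref{H}. In the scaling limit, solutions of KP become forcing terms under which the KPZ fixed point remains solvable. The classical models correspond to the constant tau function.

\subsection{Main Results}
Label the particles $j=1,2,\dots$ from right to left, and write the position of particle $j$ as $Y_j(t)-j$, where $Y_1\ge Y_2\ge\dots\ge0$. Let $\lambda_{ij}$, $i,j\ge1$, be positive $C^1$ functions on $[0,\infty)$. The variable $Y_j$ jumps from $i-1$ to $i$ at rate $\lambda_{ij}(t)$, provided that $j=1$ or $Y_{j-1}\ge i$. We call the cell $(i,j)$ \emph{filled} when $Y_j\ge i$. An \emph{initial condition} consists of a time $t_0\ge0$ and values $Y_j(t_0)=y_j$. Put
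\[
F_{ij}(t)=\PP(Y_j(t)\ge i),\qquad F_{i0}=F_{0j}=1.
\]
In the notation of \cite{R25}, $i=a+n+1$ and $j=n$.

\begin{theorem}[\textbf{Classification of Rates}]\label{T:class}
The following are equivalent.
\begin{enumerate}[(i)]
\item For each $t>0$ and $i,j\ge2$, the four products
\[
F_{i-1,j-1}\partial_tF_{ij},\qquad F_{ij}\partial_tF_{i-1,j-1},\qquad F_{i-1,j}F_{i,j-1},\qquad F_{ij}F_{i-1,j-1}
\]
satisfy a nontrivial linear relation that does not depend on the initial condition.
\item For every initial condition and all $i,j\ge1$,
\begin{equation}\label{HF}
F_{i-1,j-1}\partial_tF_{ij}-F_{ij}\partial_tF_{i-1,j-1}=\lambda_{ij}\bigl(F_{i-1,j}F_{i,j-1}-F_{ij}F_{i-1,j-1}\bigr).
\end{equation}
\item For all $i,j\ge2$,
\begin{equation}\label{Y}
\partial_t\log\frac{\lambda_{ij}}{\lambda_{i-1,j-1}}=\lambda_{i-1,j}+\lambda_{i,j-1}-\lambda_{ij}-\lambda_{i-1,j-1}.
\end{equation}
\item There is a positive solution $(\tau_{ij})_{i,j\ge0}$ of \eqref{H} with
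\begin{equation}\label{rates}
\lambda_{ij}=\frac{\tau_{i-1,j}\tau_{i,j-1}}{\tau_{ij}\tau_{i-1,j-1}}.
\end{equation}
\end{enumerate}
In this case $\tau_{ij}F_{ij}$ also solves \eqref{H}. Moreover, any positive initial values $\lambda_{ij}(0)$, $i,j\ge2$, and any positive $C^1$ functions $\lambda_{i1},\lambda_{1j}$ extend uniquely to a positive solution of \eqref{Y} on $[0,\infty)$.
\end{theorem}

The time-independent solutions of \eqref{Y} are exactly the familiar rates $\lambda_{ij}=\alpha_i+\beta_j$. A solution that depends only on $t$ and on the site $i-j$ is constant in space, so a slow bond destroys the bilinear equation. The general solution depends on a free function of two lattice variables.

Given $\tau$ as in (iv), consider the linear system
\begin{equation}\label{Lax}
G_{i,j+1}=c_{ij}\,(G_{i-1,j}-G_{ij})\quad(i\ge1),\qquad \partial_tG_{ij}=b_{ij}\,G_{i,j+1}\quad(i\ge0),
\end{equation}
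for $j\ge1$, with coefficients
\[
c_{ij}=\frac{\tau_{ij}\tau_{i-1,j}}{\tau_{i,j+1}\tau_{i-1,j-1}},\qquad b_{ij}=\frac{\tau_{i,j-1}\tau_{i,j+1}}{\tau_{ij}^2}.
\]
A \emph{fundamental system} for $(t_0,y)$ is a family of solutions $G^k$, $k\ge1$, such that
\begin{equation}\label{fund}
G^k_{ik}(t_0)=1_{i\le y_k},\qquad G^k_{ij}(t_0)=0\ \ (j<k,\ i\ge y_k),\qquad G^k_{0j}(t)=0\ \ (j>k).
\end{equation}

\begin{theorem}[\textbf{Transition Probabilities}]\label{T:det}
For the rates \eqref{rates}, a fundamental system exists for every initial condition. For any such system and all $m_1\ge\dots\ge m_N\ge0$,
\[
\PP\bigl(Y_j(t)\ge m_j,\ 1\le j\le N\bigr)=\det\bigl[G^k_{m_j,j}(t)\bigr]_{j,k=1}^N.
\]
\end{theorem}

We now turn to the continuum. Let $\cL(x',t';x,t)$ be the directed landscape and let $\phi(t,x,r)$ be bounded and Lipschitz. Let $\mathrm{UC}_c$ be the set of upper semicontinuous $f:\R\to[-\infty,\infty)$, $f\not\equiv-\infty$, that equal $-\infty$ outside a compact set. For $f\in\mathrm{UC}_c$ and $t>0$, put $t_k=kt/n$, $\hh^n_0=f$, and
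\begin{equation}\label{split}
\hh^n_{k+1}(x)=\sup_{x'}\Bigl\{\hh^n_k(x')+\tfrac tn\,\phi\bigl(t_k,x',\hh^n_k(x')\bigr)+\cL(x',t_k;x,t_{k+1})\Bigr\}.
\end{equation}
By Proposition \ref{P:forced}, the limit $\hh^\phi(t,x)=\lim_n\hh^n_n(x)$ exists almost surely. We call it the \emph{KPZ fixed point forced by $\phi$}. The interface receives the extra velocity $\phi(t,x,\hh)$, which depends on its own height. For $\phi=0$ this is the usual KPZ fixed point \cite{NQR}.

For a sequence $T=(T_1,T_2,\dots)$ write $\xi(T,z)=\sum_kT_kz^k$, and put $[\alpha]=(\alpha,\alpha^2/2,\alpha^3/3,\dots)$. We call $\tau$ a \emph{regular} KP tau function if the following hold for some $R>0$, with $\|T\|=\sum_kR^k|T_k|$.
\begin{enumerate}[(R1)]
\item $\log\tau$ is holomorphic on the tube $\{\|T\|<\infty,\ \|\Im T\|<1\}$, has bounded second derivative there, and is real for real $T$.
\item If $T,T'$ are real, $\rho\ge4R$, and $\xi(T-T',\cdot)$ has radius of convergence greater than $\rho$, then
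\[
\oint_{|z|=\rho}e^{\xi(T-T',z)}\,\tau(T-[1/z])\,\tau(T'+[1/z])\,dz=0.
\]
\end{enumerate}
Condition (R2) is the bilinear identity of the KP hierarchy. We identify a point $P=(t,x,r)$ with $T=(-r,x,t/3,0,0,\dots)$. Then $\phi=\partial_r^2\log\tau$ is a bounded Lipschitz solution of the KP-II equation
\begin{equation}\label{KP}
\partial_r\bigl(\partial_t\phi+\phi\,\partial_r\phi+\tfrac1{12}\partial_r^3\phi\bigr)+\tfrac14\partial_x^2\phi=0.
\end{equation}
The line-soliton solutions attached to totally nonnegative Grassmannians \cite{KW} are regular: each is a finite positive sum of exponentials, so (R1) holds for large $R$. The real nonsingular finite-gap solutions \cite{DN} are also regular. For them $\tau$ is the exponential of a quadratic form times a theta function that is positive on a compact real torus.

\begin{theorem}[\textbf{KP Equation for the Forced Fixed Point}]\label{T:KP}
Let $\tau$ be regular, $\phi=\partial_r^2\log\tau$, and $f\in\mathrm{UC}_c$. Then $F(t,x,r)=\PP(\hh^\phi(t,x)\le r)$ is smooth and positive for $t>0$, and
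\begin{equation}\label{bKP}
\bigl[D_tD_r+\tfrac14D_x^2+\tfrac1{12}D_r^4\bigr]\,(\tau F)\cdot(\tau F)=0.
\end{equation}
In particular, $\phi+\partial_r^2\log F$ solves \eqref{KP}.
\end{theorem}

The case $\tau=1$ is the one-point theorem of \cite{QR}. For joint distributions we use the wave functions
\[
\psi(P;z)=e^{\xi(T,z)}\frac{\tau(T-[1/z])}{\tau(T)},\qquad \psi^*(P;z)=e^{-\xi(T,z)}\frac{\tau(T+[1/z])}{\tau(T)}.
\]
For $P=(t,x,r)$, $P'=(t',x',r')$ and sufficiently large $\theta$, define
\begin{equation}\label{K}
K(P,P')=\frac1{2\pi\ii}\int_{\pm\theta+\ii\R}\psi(P;z)\psi^*(P';z)\,dz.
\end{equation}
The sign is $+$ if $t>t'$ and $-$ if $t<t'$. If $t=t'$ and $x>x'$, the two signs give the same value by (R2). If $t=t'$ and $x\le x'$, we set $K=0$.

\begin{theorem}[\textbf{Fredholm Determinant for the Forced Fixed Point}]\label{T:Fred}
Let $\tau,\phi$ be as in Theorem \ref{T:KP}. Let $f$ be a finite collection of narrow wedges, that is, $f(x'_p)=r'_p$ at finitely many points and $f=-\infty$ elsewhere. For $t>0$ and finitely many distinct points $x_q$,
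\[
\PP\bigl(\hh^\phi(t,x_q)\le r_q\text{ for all }q\bigr)=\det(I+K)_{L^2(\Sigma_0\cup\Sigma_1)},
\]
where $\Sigma_0=\bigcup_p\{(0,x'_p,r):r\le r'_p\}$ and $\Sigma_1=\bigcup_q\{(t,x_q,r):r\ge r_q\}$.
\end{theorem}

Forcing can change the long-time behaviour completely. The next result concerns one soliton, which is a moving layer in which the interface is pushed upward.

\begin{theorem}[\textbf{Capture by a Soliton}]\label{T:sol}
Let $\phi=\kappa^2\operatorname{sech}^2\bigl(\kappa(r-\kappa^2t/3)\bigr)$ with $\kappa>0$, and let $f$ be as in Theorem \ref{T:Fred}. Let $X$ be the stationary diffusion with generator $\partial_r^2-2\kappa\tanh(\kappa r)\partial_r$, and put $\pi_f=\PP(X(x'_p)\le r'_p\text{ for some }p)$. Then
\[
\lim_{t\to\infty}\PP\bigl(\hh^\phi(t,x_q)-\tfrac13\kappa^2t\le r_q\text{ for all }q\bigr)=1-\pi_f+\pi_f\,\PP\bigl(X(x_q)\le r_q\text{ for all }q\bigr).
\]
\end{theorem}

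Thus the interface falls behind the soliton with probability $1-\pi_f$. Otherwise it travels with the soliton, and its height fluctuations are of order one, with density $\frac\kappa2\operatorname{sech}^2(\kappa r)$. For a single wedge at height $r'$, the capture probability is $(1+\tanh\kappa r')/2$.

\begin{remark}[Earlier work]
The determinant in Theorem \ref{T:det}, and its verification through the forward equation, follow Sch\"utz \cite{Sch} and R\'akos--Sch\"utz \cite{RS}. Determinantal models with inhomogeneous parameters appear in \cite{BP,JR,BLSZ,MR,Ass}, where the parameters form sequences with one index. The variable-coefficient Hirota--Miwa equations of \cite{R26} are derived for models whose determinant formulas were known.

The closest precedent for Theorem \ref{T:class} is domino shuffling. Its frozen boundary is a discrete-time TASEP with step initial condition \cite{JPS}, and shuffling works for arbitrary edge weights, provided that they are updated by the octahedron recurrence \cite{Pro}. We are not aware of earlier versions of the classification or of the forced fixed point. From soliton theory we borrow the Wronskian technique \cite{FN}, Miwa's variables \cite{Miw}, and Fredholm determinants over a general KP background \cite{ASvM}. Interfaces bound by a potential are studied in nonequilibrium wetting; see \cite{HLMP}.
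\end{remark}

\begin{remark}[Scope]
Theorem \ref{T:class} classifies relations among the four products in (i). It does not exclude closed equations of other shapes. Our proof of Theorem \ref{T:KP} uses the higher KP times, and it does not cover every smooth solution of \eqref{KP}.
\end{remark}

\subsection{Outline}
Section \ref{S:det} proves Theorem \ref{T:det}, and Section \ref{S:class} proves Theorem \ref{T:class}. Section \ref{S:scale} constructs the forced fixed point and obtains Theorem \ref{T:Fred} as a scaling limit. Theorems \ref{T:KP} and \ref{T:sol} are proved in Section \ref{S:KP}. The standard facts that we use are listed in Appendix \ref{S:app}.

\subsection{Preliminaries and Conventions}
The symbols $D_t,D_x,D_r$ are Hirota derivatives. Vertical lines are oriented upward and circles counterclockwise. Brownian motions have generator $\partial_r^2$. The \emph{depth} of a point of $\Sigma_0\cup\Sigma_1$ is its distance from the endpoint of its half-line. Fredholm determinants are defined by their series. The constants $c,C>0$ may change from line to line.

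\section{Determinantal General Solutions}\label{S:det}
Let $\tau$ be a positive solution of \eqref{H}, and define $\lambda$ by \eqref{rates}. Dividing \eqref{H} by $\tau_{ij}\tau_{i-1,j-1}$ shows that it is equivalent to
\begin{equation}\label{H2}
\lambda_{ij}=1+\partial_t\log(\tau_{ij}/\tau_{i-1,j-1}).
\end{equation}
From this and the definitions,
\begin{equation}\label{bc}
c_{ij}b_{ij}=\lambda_{ij},\qquad c_{ij}b_{i-1,j}=\lambda_{i,j+1},\qquad\partial_t\log c_{ij}=\lambda_{ij}-\lambda_{i,j+1}.
\end{equation}
Given the first equation of \eqref{Lax}, the second is equivalent for $i\ge1$ to the forward equation of a free particle,
\begin{equation}\label{free}
\partial_tG_{ij}=\lambda_{ij}(G_{i-1,j}-G_{ij}).
\end{equation}

\begin{lemma}[\textbf{Zero-Curvature Condition}]
Every initial condition has a fundamental system.
\end{lemma}

\begin{proof}
Fix $k$ and drop it from the notation. At time $t_0$, row $k$ is prescribed. Define the rows $j>k$ by the first equation of \eqref{Lax}, with $G_{0j}=0$. Define the rows $j<k$ by $G_{i-1,j}=\sum_{l\ge i}G_{l,j+1}/c_{lj}$. These sums are finite, and the rows $j<k$ vanish for $i\ge y_k$.

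For $t>t_0$, keep $G_{0j}=0$ for $j>k$, solve $\partial_tG_{0j}=b_{0j}G_{0,j+1}$ for $j=k,\dots,1$, and solve \eqref{free} for $i=1,2,\dots$. Put
\[
E_{0j}=0,\qquad E_{ij}=G_{i,j+1}-c_{ij}d_{ij},\qquad d_{ij}=G_{i-1,j}-G_{ij}\qquad(i\ge1).
\]
Then $\partial_tG_{ij}=b_{ij}(G_{i,j+1}-E_{ij})$ for all $i\ge0$. By \eqref{bc},
\begin{align*}
\partial_tE_{ij}&=\lambda_{i,j+1}d_{i,j+1}-(\lambda_{ij}-\lambda_{i,j+1})c_{ij}d_{ij}-\lambda_{i,j+1}(G_{i-1,j+1}-E_{i-1,j})+\lambda_{ij}c_{ij}d_{ij}\\
&=\lambda_{i,j+1}(E_{i-1,j}-E_{ij}).
\end{align*}
Since $E$ vanishes at time $t_0$, induction on $i$ gives $E\equiv0$. Hence \eqref{Lax} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:det}]
Let $Q(m)$ be the probability and $W(m)$ the determinant, and set $m_{N+1}=0$. The event can be entered only by filling a corner of the diagram $m$. Therefore
\begin{equation}\label{Kolm}
\partial_tQ(m)=\sum_{j:\,m_j>m_{j+1}}\lambda_{m_j,j}\bigl(Q(m-e_j)-Q(m)\bigr).
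\end{equation}

Differentiate $W(m)$ row by row. Row $j$ becomes $b_{m_j,j}(G^k_{m_j,j+1})_k$. If $m_j=m_{j+1}$, this is a multiple of the next row when $j<N$, and it is zero by \eqref{fund} when $j=N$. If $m_j>m_{j+1}$, its contribution is $\lambda_{m_j,j}(W(m-e_j)-W(m))$ by \eqref{free}. So $W$ also solves \eqref{Kolm}.

At time $t_0$, an entry $(j,k)$ with $j<k$ vanishes unless $m_j<y_k$. By \eqref{Lax} and \eqref{fund}, an entry with $j>k$ vanishes unless $m_j>y_k$. Suppose that a permutation $\sigma\ne\mathrm{id}$ contributes to $W(m)$. Let $j$ be its least non-fixed point, and put $k=\sigma(j)>j$ and $l=\sigma^{-1}(j)>j$. Then
\[
m_j<y_k\le y_j<m_l\le m_j,
\]
which is impossible. Hence $W(m)=\prod_j1_{m_j\le y_j}=Q(m)$ at time $t_0$. The equations \eqref{Kolm} for the diagrams contained in $m$ form a finite linear system, so $W=Q$ at all later times.
\end{proof}

\section{TASEP Models and One-Point Distributions}\label{S:class}

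\begin{proof}[Proof of Theorem \ref{T:class}]
\emph{(iv) implies (ii).} For $j=1$, \eqref{HF} is the free forward equation. Let $j\ge2$, and consider the row vectors
\[
g_l=(G^k_{il})_{k\le j},\qquad g'_l=(G^k_{i-1,l})_{k\le j}=g_l+g_{l+1}/c_{il},\qquad e=(0,\dots,0,1).
\]
Write $[u,v]$ for the determinant with rows $g'_1,\dots,g'_{j-2},u,v$. Theorem \ref{T:det} with constant $m$, followed by row operations, gives
\begin{gather*}
F_{i,j-1}=[g_{j-1},e],\qquad F_{i-1,j-1}=[g'_{j-1},e],\\
F_{i-1,j}=[g'_{j-1},g'_j],\qquad F_{ij}=[g_{j-1},g_j]=c_{i,j-1}[g_{j-1},g'_{j-1}].
\end{gather*}
In these cases of Theorem \ref{T:det}, only the last row contributes to the time derivative. Thus
\[
\partial_tF_{i-1,j-1}=b_{i-1,j-1}[g'_j,e],\qquad\partial_tF_{ij}=\lambda_{ij}\bigl([g_{j-1},g'_j]-F_{ij}\bigr).
\]
Since $c_{i,j-1}b_{i-1,j-1}=\lambda_{ij}$, equation \eqref{HF} is the Pl\"ucker relation
\[
[g_{j-1},g'_j]\,[g'_{j-1},e]=[g_{j-1},g'_{j-1}]\,[g'_j,e]+[g_{j-1},e]\,[g'_{j-1},g'_j].
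\]
Together with \eqref{H2}, equation \eqref{HF} shows that $\tau F$ solves \eqref{H}. It is clear that (ii) implies (i).

\emph{(i) implies (iii).} Use the labels $0,1,2,3$ for the cells $(i-1,j-1)$, $(i-1,j)$, $(i,j-1)$, $(i,j)$. Write the relation at time $t$ as
\[
\alpha F_0\dot F_3+\beta F_3\dot F_0+\gamma F_1F_2+\gamma'F_0F_3=0.
\]
Take $y_l=i$ for $l<j-1$. The choice $(y_{j-1},y_j)=(i,i)$ gives $\gamma'=-\gamma$. The choice $(i,i-1)$ gives $\gamma=-\alpha\lambda_3$.

Now take $(y_{j-1},y_j)=(i-2,i-2)$, and let $Q$ be the probability that cells $1$ and $2$ are both filled. The forward equations are
\begin{gather*}
\dot F_0=\lambda_0(1-F_0),\qquad\dot F_1=\lambda_1(F_0-F_1),\qquad\dot F_2=\lambda_2(F_0-F_2),\\
\dot Q=\lambda_1(F_2-Q)+\lambda_2(F_1-Q),\qquad\dot F_3=\lambda_3(Q-F_3).
\end{gather*}
The relation becomes $\alpha U+\beta V=0$, where $U=F_0Q-F_1F_2$ and $V=F_3\dot F_0/\lambda_3$. Both vanish at time $t_0$, and
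\[
\dot U=\dot F_0Q-(\lambda_1+\lambda_2)U,\qquad\dot V=\dot F_0Q-\bigl(\lambda_0+\lambda_3+\partial_t\log(\lambda_3/\lambda_0)\bigr)V.
\]
The common source term is positive. Hence $V(t)>0$, and $U(t)/V(t)\to1$ as $t_0\uparrow t$. It follows that $\beta=-\alpha$, and $\alpha\ne0$ because the relation is nontrivial. So $U(t)=V(t)$ whenever $t>t_0$. Subtracting the two differential equations gives \eqref{Y}.

\emph{(iii) implies (iv).} Take $\tau_{00}=\tau_{01}=1$ and
\[
\tau_{ij}=\tau_{i0}\tau_{0j}\prod_{k\le i,\ l\le j}\lambda_{kl}^{-1}.
\]
Then \eqref{rates} holds for any positive boundary functions. Let $\Delta_{ij}$ be the difference of the two sides of \eqref{H2}. The equation $\Delta_{i1}=0$ prescribes $\partial_t\log(\tau_{i0}/\tau_{i-1,0})$ for $i\ge1$. The equation $\Delta_{1j}=0$ then prescribes $\partial_t\log(\tau_{0j}/\tau_{0,j-1})$ for $j\ge2$. Choose the boundary functions accordingly. Equation \eqref{Y} says that $\Delta_{ij}+\Delta_{i-1,j-1}=\Delta_{i-1,j}+\Delta_{i,j-1}$, so $\Delta\equiv0$.

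Finally, \eqref{Y} is a linear equation for $\mu=1/\lambda_{ij}$:
\[
\dot\mu=1-\bigl(\partial_t\log\lambda_{i-1,j-1}+\lambda_{i-1,j}+\lambda_{i,j-1}-\lambda_{i-1,j-1}\bigr)\mu.
\]
Its solution stays positive. The last assertion follows by induction on $i+j$.
\end{proof}

\section{Scaling to the Forced KPZ Fixed Point}\label{S:scale}
In this section $s$ denotes TASEP time, and the process starts at $s=0$. For small $\delta>0$ we give a lattice point $(s,i,j)$ the scaled coordinates
\begin{equation}\label{scale}
t=\delta^3(i+j),\qquad x=\tfrac12\delta^2(i-j),\qquad r=\delta(s/2-i-j).
\end{equation}
For finite wedge data $f$, choose \emph{source cells} $(i'_p,j'_p)$ so that the scaled coordinates of $(0,i'_p,j'_p)$ tend to $(0,x'_p,r'_p)$. The initially unfilled cells are those of $\bigcup_p\{i\ge i'_p,\ j\ge j'_p\}$. The results of Section \ref{S:det} will be applied in the smallest quadrant containing this set.

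\subsection{Weakly Inhomogeneous Rates}
We use two known results. Give the cells independent $\mathrm{Exp}(1)$ weights $\zeta_{ij}$. Give an up-right path the length $\delta\sum(\zeta_{ij}/2-1)$, and let $\cL^\delta$ be the maximal length between two cells, in the coordinates $(x,t)$.

First, $\cL^\delta$ converges in law to $\cL$ in the graph topology \cite[Section 13]{DV}. So along any sequence $\delta\to0$ there is a coupling in which, almost surely, $\cL^\delta\to\cL$ uniformly on compact subsets of $\{t'<t\}$, and
\begin{equation}\label{usc}
\limsup\cL^\delta(p_\delta)\le\cL(p)\qquad\text{whenever }p_\delta\to p\in\R^4.
\end{equation}
Here $\cL(x',t;x,t)$ is $0$ if $x=x'$ and $-\infty$ otherwise. Second, by \cite[Corollary 10.7]{DOV}, on each bounded time interval there is a random constant $C$ with
\begin{equation}\label{shape}
\Bigl|\cL(x',t';x,t)+\frac{(x-x')^2}{t-t'}\Bigr|\le C(t-t')^{1/4}(1+|x|+|x'|).
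\end{equation}

\begin{proposition}\label{P:forced}
Let $\phi$ be bounded and Lipschitz on $\R^3$.
\begin{enumerate}[(a)]
\item For $f\in\mathrm{UC}_c$, the limit $\hh^\phi(t,x)$ exists almost surely. Suppose $f_m$ are restrictions of $f$ to increasing finite sets, and the union of their graphs is dense in the graph of $f$. Then the limits for $f_m$ converge to the limit for $f$.
\item Let $f$ be finite wedge data. Suppose that $\lambda_{ij}(s)=1-\delta^2\phi(t,x,r)+o(\delta^2)$, uniformly over $s\ge0$ and $|i|+|j|=O(\delta^{-3})$. Let $H_{ij}$ be the time at which $(i,j)$ is filled. If the scaled coordinates of $(i,j)$ tend to $(t,x)$ with $t>0$, then $\delta(H_{ij}/2-i-j)$ converges in law to $\hh^\phi(t,x)$. The convergence holds jointly for finitely many cells.
\end{enumerate}
\end{proposition}

\begin{proof}
Begin with finite $f$, and work in the coupling above. Realize the TASEP by filling $(i,j)$ when the integral of $\lambda_{ij}$, started when the cell becomes available, reaches $\zeta_{ij}$. The finishing time is increasing in the starting time. So $H_{ij}$ is the maximum, over up-right paths $\pi$ from a source to $(i,j)$, of the time needed to fill the cells of $\pi$ in succession.

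Parametrize $\pi$ by scaled time $v$. Let $x_\pi(v)$ be its position and $\ell_\pi(v)$ its length so far. Let $r_\pi(v)$ be the coordinate $r$ of \eqref{scale} at the moment its current cell is filled. A cell takes time $\zeta(1+\delta^2\bar\phi+o(\delta^2))$, where $\bar\phi$ is the average of $\phi$ during the wait. For a path from source $p$ this gives
\begin{equation}\label{path}
r_\pi(v)=r'_p+\ell_\pi(v)+\sum_{\text{cells up to }v}\tfrac12\delta^3\zeta\,(\bar\phi+o(1))+o(1),
\qquad
\sum_{\text{cells up to }v}\tfrac12\delta^3\zeta=v+\delta^2\ell_\pi(v)+o(1).
\end{equation}
We compare $r_\pi(t)$ with the number $\hat r_n$ defined by $\hat r_0=r'_p$ and
\begin{equation}\label{rhat}
\hat r_{k+1}=\hat r_k+\tfrac tn\,\phi(t_k,x_\pi(t_k),\hat r_k)+\ell_\pi(t_{k+1})-\ell_\pi(t_k).
\end{equation}
Both differ from $r'_p+\ell_\pi(t)$ by a bounded amount. So there is a random $M$, independent of $n$, such that for small $\delta$ the maximizers of both satisfy $\ell_\pi(t)\ge-M$. Call such paths \emph{good}.

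Good paths stay in a bounded box. Indeed, split a path at a point where $|x_\pi|=A$. By \eqref{usc} and \eqref{shape}, its length is less than $-M$ if $A$ is large and $\delta$ is small. By \eqref{usc} again, $\ell_\pi$ is bounded uniformly over good paths.

Fix $\eta>0$. By \eqref{usc}, there is $\sigma>0$ such that, for small $\delta$, the length $\ell_\pi$ rises by at most $\eta/4$ in any time interval of length at most $\sigma$. If $n$ is large, \eqref{usc} also shows that a displacement of $\eta$ within time $t/n$ forces a drop of at least $\eta$ in $\ell_\pi$. Suppose $x_\pi$ or $\ell_\pi$ oscillates by more than $\eta$ in exactly $J$ of the windows $[t_k,t_{k+1}]$. Each of these windows contains an interval with a drop of at least $\eta$. The rest of $[0,t]$ splits into at most $J+1+t/\sigma$ intervals of length at most $\sigma$. For a good path,
\[
-M\le-J\eta+(J+1+t/\sigma)\,\eta/4.
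\]
Hence $J\le J_0$, where $J_0$ does not depend on $n$.

By \eqref{path}, the values $r_\pi(t_k)$ therefore satisfy the recursion \eqref{rhat} up to errors of total size $C(\eta+(J_0+1)/n)+o(1)$. By the discrete Gronwall inequality, $|r_\pi(t)-\hat r_n|$ obeys a bound of the same form. For large $n$ the map $r\mapsto r+\frac tn\phi(t_k,x,r)$ is increasing. So $\max_\pi\hat r_n$ is given by \eqref{split} with $\cL^\delta$ in place of $\cL$, and it converges to $\hh^n_n(x)$. We conclude that
\[
\limsup_{\delta\to0}\bigl|\delta(H_{ij}/2-i-j)-\hh^n_n(x)\bigr|\le C\bigl(\eta+(J_0+1)/n\bigr)
\]
for large $n$. This shows that $\hh^n_n(x)$ is a Cauchy sequence, and it proves (b).

The constants in the last bound depend on $f$ only through an interval containing its support, an upper bound on $f$, and one fixed source. So the Cauchy property is uniform over the data $f_m$. For fixed large $n$, the output of \eqref{split} for $f_m$ increases to the output for $f$, because $\cL$ and $\phi$ are continuous. This proves (a).
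\end{proof}

\subsection{Rates from a KP Tau Function}
Let $\tau$ be regular and $\delta<1/(4R)$. Put
\[
T_{ij}(s)=i[\delta]-j[-\delta]-(\delta s/2,0,0,\dots),\qquad\tau_{ij}(s)=\tau(T_{ij}(s)),
\]
so that
\[
e^{\xi(T_{ij}(s),z)}=(1-\delta z)^{-i}(1+\delta z)^je^{-\delta sz/2}.
\]
The first three entries of $T_{ij}(s)$ are $-r,x,t/3$ in the coordinates \eqref{scale}. The remaining entries have norm $O(\delta)$ when $|i|+|j|=O(\delta^{-3})$.

Identity \eqref{F2} at $T=T_{i-1,j}$, with $\alpha=\delta$ and $\beta=-\delta$, is exactly \eqref{H}. For the rates \eqref{rates}, $\log\lambda_{ij}$ is the mixed second difference of $\log\tau$ in the directions $[\delta]$ and $[-\delta]$. By (R1) and Cauchy's estimates,
\begin{equation}\label{weak}
\lambda_{ij}(s)=1-\delta^2\phi(t,x,r)+O(\delta^3).
\end{equation}
So both Theorem \ref{T:det} and Proposition \ref{P:forced} apply to these rates.

Put $w=(1-\delta z)/2$. For a lattice point $P=(s,i,j)$ and $|z|\ge4R$, define
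\begin{align*}
G(P;z)&=w^{-i}(w-1)^{j-1}e^{s(w-1)}\,\tau(T_{i,j-1}-[1/z])/\tau_{ij},\\
G^*(P;z)&=w^{i}(w-1)^{-j}e^{-s(w-1)}\,\tau(T_{ij}+[1/z])/\tau_{i,j-1}.
\end{align*}
The function $G$ solves \eqref{Lax}. Indeed, the first equation of \eqref{Lax} is \eqref{F1} at $T=T_{i-1,j}-[1/z]$ with $(\alpha,\beta,\gamma)=(\delta,-\delta,1/z)$, whose three coefficients are proportional to $w-1$, $-w$ and $1$. Equation \eqref{free} follows from \eqref{H2} and from \eqref{F2} at $T=T_{i-1,j-1}-[1/z]$ with $(\alpha,\beta)=(\delta,1/z)$.

For $a\in\{0,1\}$ write
\[
\langle P,P'\rangle_a=\Res_{w=a}G(P;z)G^*(P';z)\,dw.
\]
Both tau ratios equal $1$ at $w=1$. Hence
\begin{equation}\label{tri}
\langle P,P'\rangle_1=0\ \text{ if }j>j',\qquad\langle P,P'\rangle_1=1\ \text{ if }j=j'.
\end{equation}
By (R2), the integral of $GG^*$ over $|z|=4R$ vanishes. If $s=s'$, then $GG^*=O(w^{i'-i+j-j'-1})$ at infinity. Therefore
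\begin{equation}\label{van}
\langle P,P'\rangle_0+\langle P,P'\rangle_1=0\qquad\text{if }s=s'\text{ and }i-j>i'-j'.
\end{equation}

\begin{lemma}\label{L:block}
Put $S_k=(0,y_k,k)$ and $Q_j=(s,m_j,j)$, where $j,k$ range over the first $N$ rows of the quadrant. Then
\[
\PP\bigl(Y_j(s)\ge m_j\text{ for all such }j\bigr)=\det\begin{pmatrix}\langle S,S\rangle_1&-\langle S,Q\rangle_1\\ \langle Q,S\rangle_0&\langle Q,Q\rangle_1\end{pmatrix}.
\]
Each block is $N\times N$; for example, $\langle Q,S\rangle_0$ has entries $\langle Q_j,S_k\rangle_0$.
\end{lemma}

\begin{proof}
The functions $G^k(P)=\langle P,S_k\rangle_0+\langle P,S_k\rangle_1$ solve \eqref{Lax}. There is no pole at $w=0$ when $i\le y_k$. Together with \eqref{tri} and \eqref{van}, this gives \eqref{fund}. By Theorem \ref{T:det}, the probability equals $\det(\langle Q,S\rangle_1+\langle Q,S\rangle_0)$.

The functions $G(S_j;z)$ and $G(Q_j;z)$ have the same leading term $(w-1)^{j-1}$ at $w=1$. So there is a unit triangular matrix $A$ with $G(S_k;z)=\sum_jA_{kj}G(Q_j;z)$, up to terms of too high an order to contribute to any of the residues at $w=1$. Thus
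\[
\langle S,S\rangle_1=A\langle Q,S\rangle_1,\qquad\langle S,Q\rangle_1=A\langle Q,Q\rangle_1.
\]
Multiplying by $A$, we find that the probability is
\[
\det\bigl(\langle S,S\rangle_1+\langle S,Q\rangle_1\langle Q,Q\rangle_1^{-1}\langle Q,S\rangle_0\bigr).
\]
This is the stated block determinant, since $\det\langle Q,Q\rangle_1=1$ by \eqref{tri}.
\end{proof}

\subsection{Asymptotics}
\begin{proof}[Proof of Theorem \ref{T:Fred}]
Take $s=2\delta^{-3}t$. Choose target cells $(i_q,j_q)$ so that the scaled coordinates of $(s,i_q,j_q)$ tend to $(t,x_q,r_q)$. Apply Lemma \ref{L:block} with $m_j=\max\{i_q:j_q\ge j\}$. Its left side is then the probability that all targets are filled by time $s$.

The points $S_k$ fall into one group for each source, and the points $Q_j$ into one group for each target. Within a group $i$ is constant. We give a point depth $u=\delta n$ if it lies $n$ rows away from its source or target. The groups approximate the half-lines of $\Sigma_0\cup\Sigma_1$, with mesh $\delta$. By \eqref{tri} and \eqref{van}, the matrix restricted to one group is the identity. An entry between two different groups at the same time vanishes unless the group of the row has the larger $x$.

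Conjugate the matrix by $2^i(-1/2)^je^{-s/2}$. The form $G(P;z)G^*(P';z)\,dw$ becomes
\begin{equation}\label{form}
\delta\,(1-\delta z)^{i'-i}(1+\delta z)^{j-1-j'}e^{-\delta(s-s')z/2}\,\Lambda(z)\,dz,
\end{equation}
where $\Lambda$ is the product of the two tau ratios. For fixed depths $u,u'$ and fixed $z$, the coefficient of $\delta\,dz$ converges to $\psi\psi^*$. By (R1),
\[
|\log\Lambda(z)|\le C(\delta+|z|^{-1})(1+u+u').
\]
So $|\Lambda|\le Ce^{u+u'}$ for $|z|\ge\theta$, if $\theta$ is large and $\delta$ is small. We now estimate the three kinds of entries.

\emph{The block $\langle Q,S\rangle_0$.} Integrate over the circle $1-\delta z=\rho e^{\ii\vartheta}$ with $\rho=1-\delta\theta$. On it, $|1+\delta z|^2=(1+\delta\theta)^2+4\rho(1-\cos\vartheta)$. At depth zero, the exponent of $1+\delta z$ is $J=\frac s4(1+O(\delta))$. The logarithm of the modulus of the elementary factor in \eqref{form}, relative to its bounded value at $z=\theta$, is at most
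\[
\rho(1-\cos\vartheta)\Bigl(\frac{2J}{(1+\delta\theta)^2}-\frac s2\Bigr)\le-c|z-\theta|^2
\]
for large $\theta$. Each further row of depth, in either variable, contributes a factor $|1+\delta z|^{-1}\le(1+\delta\theta)^{-1}$. So the entry is at most $C\delta e^{-(\theta/2-1)(u+u')}$. The circle passes $\theta$ downward. By dominated convergence, the entry divided by $\delta$ tends to $-K$.

\emph{The block $\langle S,Q\rangle_1$.} Use the circle $|1+\delta z|=1-\delta\theta$. The estimate at depth zero is the previous one with $z$ replaced by $-z$, and each row of depth contributes $1-\delta\theta$. The same bound holds. This circle passes $-\theta$ upward, so the limit is $K$.

\emph{Entries at equal times.} At depth zero, the elementary factor is $(1-\delta z)^{-I}(1+\delta z)^{-J}$, where $I$ and $J$ equal $\delta^{-2}(x-x'+o(1))$ and $x>x'$. By (R2) we may integrate over either circle $|1+\delta z|=1\pm\delta\theta$. On each of them this factor is at most $Ce^{-c|z\mp\theta|^2}$. The depths contribute $(1+\delta z)^{\pm(u-u')/\delta}$. Choosing the better circle gives the bound $C\delta e^{-\theta|u-u'|/2+u+u'}$. The limit is again $K$.

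Finally, number the groups at each time by $l=1,2,\dots$ in order of decreasing $x$, and conjugate by $e^{4lu}$. For $l<l'$ we have $4lu-4l'u'\le(4l+2)(u-u')-2(u+u')$. So for large $\theta$, every entry of the matrix minus the identity is at most $C\delta e^{-u-u'}$. Both off-diagonal blocks tend to $-K$, and these two signs cancel. By Lemma \ref{L:Had}, the determinant converges to $\det(I+K)$, which is continuous in the $r_q$.

By \eqref{weak} and Proposition \ref{P:forced}(b), this limit equals the joint distribution function of the $\hh^\phi(t,x_q)$ at its continuity points, and hence everywhere.
\end{proof}

\section{The Lax Operator, KP, and Solitons}\label{S:KP}

\subsection{The Lax Operator}
The Lax operator of KP enters the formulas through the following lemma.

\begin{lemma}\label{L:heat}
For $t=t'$ and $x>x'$, the kernel $K(P,P')$ is the fundamental solution of $\partial_x=\partial_r^2+2\phi(t,x,r)$.
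\end{lemma}

\begin{proof}
It solves the equation by Lemma \ref{L:KP}(b). Put $\Delta=x-x'$. By (R1),
\[
\psi(P;z)\psi^*(P';z)=e^{\Delta z^2-(r-r')z}\exp\Bigl(O\bigl(|z|^{-1}(\Delta+|r-r'|+|z|^{-1})\bigr)\Bigr).
\]
Since either sign may be used in \eqref{K}, the kernel decays exponentially in $|r-r'|$. For small $\Delta$, integrate over $\Re z=\pm\Delta^{-1/2}$, taking the sign of $r-r'$. Then $K$ differs from the heat kernel by at most
\[
C\bigl(\Delta^{1/2}+|r-r'|\bigr)e^{-|r-r'|/(2\Delta^{1/2})},
\]
which tends to zero in $L^1(dr)$ as $\Delta\to0$. The claim follows from uniqueness for the heat equation with a bounded potential.
\end{proof}

\subsection{The KP Equation}
\begin{proof}[Proof of Theorem \ref{T:KP}]
First let $f$ be finite, with support in $(-L,L)$. Apply Theorem \ref{T:Fred} with the single target $(t,x,r)$. Let $N_0$ be the restriction of $K$ to $\Sigma_0$; it is strictly block triangular. Taking the Schur complement gives $F=\det(I-(I+N_0)^{-1}\Omega)$, where, by Lemma \ref{L:KP}(c),
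\[
\Omega(P,P')=\int_{\Sigma_1}K(P,Q)K(Q,P')\,dQ=\iint\psi(P;v)\,\omega(u,v)\,\psi^*(P';u)\frac{du\,dv}{(2\pi\ii)^2}.
\]
Here $\Re u=\theta$, $\Re v=-\theta$, and $\omega$ is evaluated at $(t,x,r)$. Expanding the determinant, we obtain
\begin{equation}\label{series}
F=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\det[\omega(u_a,v_b)]_{a,b=1}^n\prod_{a=1}^nM_f(u_a,v_a)\frac{du_a\,dv_a}{(2\pi\ii)^2},
\end{equation}
where $M_f(u,v)=\int_{\Sigma_0}\psi^*(\cdot\,;u)\,(I+N_0)^{-1}\psi(\cdot\,;v)$ does not depend on $(t,x,r)$.

The finite Neumann series for $(I+N_0)^{-1}$ is an inclusion--exclusion over the wedges. By Lemma \ref{L:heat}, Lemma \ref{L:KP}(b) and the Feynman--Kac formula,
\begin{equation}\label{hit}
M_f(u,v)=\int_\R\psi(0,-L,b;v)\;\E_{B(-L)=b}\Bigl[e^{2\int_{-L}^L\phi(0,y,B(y))\,dy}\,1_{\min(B-f)\le0}\;\psi^*(0,L,B(L);u)\Bigr]db.
\end{equation}
For large $\theta$, each wave function here is bounded at height $b$ by $Ce^{L(\Im z)^2+\theta b+|b|}$, with $z=u$ or $z=v$. The path must reach the level $\sup f$. Hence
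\[
|M_f(u,v)|\le Ce^{L((\Im u)^2+(\Im v)^2)},
\]
where $C$ depends on $f$ only through $L$ and an upper bound on $f$. On a compact set of points $(t,x,r)$ with $t>0$, and for large $\theta$, the function $\omega$ and each of its derivatives in $(t,x,r)$ is $O(e^{-(L+1)((\Im u)^2+(\Im v)^2)})$. By Hadamard's inequality, \eqref{series} converges together with all its derivatives.

Replace the measure $M_f\,du\,dv$ by a finite Riemann sum. Then \eqref{series} becomes a finite determinant of the kind in Lemma \ref{L:KP}(c), so its product with $\tau$ solves the bilinear KP equation. The bounds above let us pass to the limit with all derivatives. This proves \eqref{bKP} for finite $f$.

For general $f\in\mathrm{UC}_c$, define $M_f$ by \eqref{hit} and take $f_m$ as in Proposition \ref{P:forced}(a). The indicators in \eqref{hit} converge unless $\min(B-f)=0$. This is a null event, because $b$ is integrated against Lebesgue measure. So the series for $f_m$ converge, with all derivatives, to the series for $f$. By Proposition \ref{P:forced}(a), the limit is the distribution function for $f$.

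Finally, $\hh^\phi(t,x)$ is at most $t\sup\phi+\sup f$ plus the unforced fixed point with flat initial data. The latter has a rescaled GOE Tracy--Widom law \cite{MQR}, so $F>0$.
\end{proof}

\subsection{One Soliton}
\begin{proof}[Proof of Theorem \ref{T:sol}]
Take $\tau=e^{\xi(T,\kappa)}+e^{\xi(T,-\kappa)}$, which gives the stated $\phi$. Use the moving coordinate $h=r-\kappa^2t/3$. Direct computation gives
\[
\psi(P;z)\psi^*(P';z)=e^{(t-t')(z^3-\kappa^2z)/3+(x-x')z^2-(h-h')z}\;\frac{(z+\kappa\tanh\kappa h)(z-\kappa\tanh\kappa h')}{z^2-\kappa^2}.
\]
Conjugate $K$ by $e^{-\kappa^2x}$, and put $\chi(h)=\sqrt{\kappa/2}\,\operatorname{sech}\kappa h$.

In the two blocks that connect $\Sigma_0$ and $\Sigma_1$, move the contour from $\Re z=\pm\theta$ to $\Re z=\pm\kappa/2$. This is allowed for large $t$. In both cases the pole at $\pm\kappa$ contributes $\chi(h)\chi(h')$. Since $z^3-\kappa^2z<0$ at $z=\kappa/2$, the remaining integral is at most $Ce^{-ct}e^{-\kappa(u+u')/2}$, where $u,u'$ are the depths.

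Let $N_0,N_1$ be the restrictions of the conjugated kernel to $\Sigma_0,\Sigma_1$. They do not depend on $t$, and by Lemma \ref{L:heat} they obey Gaussian bounds in $h-h'$. Conjugate further by $e^{\eta lu}$, with $l$ as in Section \ref{S:scale} and $\eta>0$ small. Then Lemma \ref{L:Had} applies, and the determinant converges to
\[
1-\bigl\langle\chi,(I+N_0)^{-1}\chi\bigr\rangle_{\Sigma_0}\,\bigl\langle\chi,(I+N_1)^{-1}\chi\bigr\rangle_{\Sigma_1}.
\]

The function $\chi$ is the normalized ground state of $\partial_h^2+2\kappa^2\operatorname{sech}^2\kappa h$, with eigenvalue $\kappa^2$. The ground state transform of this operator is the generator of $X$, whose stationary density is $\chi^2$. By inclusion--exclusion, the first inner product is $\pi_f$, and the second is $\PP(X(x_q)>r_q\text{ for some }q)$.
\end{proof}

\appendix
\section{Tau Functions and Elementary Lemmas}\label{S:app}
The following are standard consequences of the bilinear identity \cite{DKJM,Miw,ASvM}. They are usually stated for small shifts and large spectral parameters. By (R1) and analytic continuation, they hold at the arguments used above.

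\begin{lemma}[\textbf{KP Identities}]\label{L:KP}
Let $\tau$ be regular. Write $\tau^\alpha=\tau(T+[\alpha])$, $\tau^{\alpha\beta}=\tau(T+[\alpha]+[\beta])$ and $\partial_1=\partial/\partial T_1$.
\begin{enumerate}[(a)]
\item The Fay identities hold:
\begin{gather}
\alpha(\beta-\gamma)\,\tau^\alpha\tau^{\beta\gamma}+\beta(\gamma-\alpha)\,\tau^\beta\tau^{\alpha\gamma}+\gamma(\alpha-\beta)\,\tau^\gamma\tau^{\alpha\beta}=0,\label{F1}\\
\tau^\beta\partial_1\tau^\alpha-\tau^\alpha\partial_1\tau^\beta=(\beta^{-1}-\alpha^{-1})(\tau\,\tau^{\alpha\beta}-\tau^\alpha\tau^\beta).\label{F2}
\end{gather}
\item The wave functions satisfy $\partial_x\psi=(\partial_r^2+2\phi)\psi$ and $-\partial_x\psi^*=(\partial_r^2+2\phi)\psi^*$.
\item The function
\[
\omega(u,v)=\frac{e^{\xi(T,u)-\xi(T,v)}}{u-v}\,\frac{\tau(T-[1/u]+[1/v])}{\tau(T)}
\]
satisfies $\partial_r\omega(u,v)=-\psi(u)\psi^*(v)$. For any constants $c_a$ and points $u_a\ne v_b$ of modulus at least $4R$, the function $\tau\det[1_{a=b}+c_a\,\omega(u_a,v_b)]_{a,b=1}^n$ solves the bilinear equation in \eqref{bKP}.
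\end{enumerate}
\end{lemma}

\begin{lemma}[\textbf{Convergence of Determinants}]\label{L:Had}
Consider kernels on a finite union of half-lines that are bounded by $Ce^{-c(u+u')}$ in terms of the depths, with fixed $C,c$. Their Fredholm series converge absolutely, and the determinant is continuous under pointwise convergence of the kernels.
\end{lemma}

\begin{proof}
By Hadamard's inequality, the $n$-th term is at most $(C')^nn^{n/2}/n!$. Apply dominated convergence.
\end{proof}

This includes matrices on a grid of mesh $\delta$, which we view as step-function kernels after dividing the entries by $\delta$.

\begin{thebibliography}{BLSZ23}
\bibitem[ASvM98]{ASvM} M. Adler, T. Shiota and P. van Moerbeke, \emph{Random matrices, Virasoro algebras, and noncommutative KP}, Duke Math. J. 94 (1998).
\bibitem[Ass23]{Ass} T. Assiotis, \emph{On some integrable models in inhomogeneous space}, arXiv:2310.18055.
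\bibitem[BLSZ23]{BLSZ} E. Bisi, Y. Liao, A. Saenz and N. Zygouras, \emph{Non-intersecting path constructions for TASEP with inhomogeneous rates and the KPZ fixed point}, Comm. Math. Phys. 402 (2023).
\bibitem[BP08]{BP} A. Borodin and S. P\'ech\'e, \emph{Airy kernel with two sets of parameters in directed percolation and random matrix theory}, J. Stat. Phys. 132 (2008).
\bibitem[DKJM83]{DKJM} E. Date, M. Kashiwara, M. Jimbo and T. Miwa, \emph{Transformation groups for soliton equations}, in Nonlinear Integrable Systems: Classical Theory and Quantum Theory, World Scientific, 1983.
\bibitem[DOV22]{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag, \emph{The directed landscape}, Acta Math. 229 (2022).
\bibitem[DV21]{DV} D. Dauvergne and B. Vir\'ag, \emph{The scaling limit of the longest increasing subsequence}, arXiv:2104.08210.
\bibitem[DN89]{DN} B. Dubrovin and S. Natanzon, \emph{Real theta-function solutions of the Kadomtsev--Petviashvili equation}, Math. USSR-Izv. 32 (1989).
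\bibitem[FN83]{FN} N. Freeman and J. Nimmo, \emph{Soliton solutions of the Korteweg--de Vries and Kadomtsev--Petviashvili equations: the Wronskian technique}, Phys. Lett. A 95 (1983).
\bibitem[HLMP97]{HLMP} H. Hinrichsen, R. Livi, D. Mukamel and A. Politi, \emph{Model for nonequilibrium wetting transitions in two dimensions}, Phys. Rev. Lett. 79 (1997).
\bibitem[JPS98]{JPS} W. Jockusch, J. Propp and P. Shor, \emph{Random domino tilings and the arctic circle theorem}, arXiv:math/9801068.
\bibitem[JR22]{JR} K. Johansson and M. Rahman, \emph{On inhomogeneous polynuclear growth}, Ann. Probab. 50 (2022).
\bibitem[KPZ86]{KPZ} M. Kardar, G. Parisi and Y.-C. Zhang, \emph{Dynamic scaling of growing interfaces}, Phys. Rev. Lett. 56 (1986).
\bibitem[KW14]{KW} Y. Kodama and L. Williams, \emph{KP solitons and total positivity for the Grassmannian}, Invent. Math. 198 (2014).
\bibitem[MQR21]{MQR} K. Matetski, J. Quastel and D. Remenik, \emph{The KPZ fixed point}, Acta Math. 227 (2021).
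\bibitem[MQR22]{PNG} K. Matetski, J. Quastel and D. Remenik, \emph{Polynuclear growth and the Toda lattice}, arXiv:2209.02643.
\bibitem[MR23]{MR} K. Matetski and D. Remenik, \emph{Exact solution of TASEP and variants with inhomogeneous speeds and memory lengths}, arXiv:2301.13739.
\bibitem[Miw82]{Miw} T. Miwa, \emph{On Hirota's difference equations}, Proc. Japan Acad. Ser. A 58 (1982).
\bibitem[NQR20]{NQR} M. Nica, J. Quastel and D. Remenik, \emph{One-sided reflected Brownian motions and the KPZ fixed point}, Forum Math. Sigma 8 (2020).
\bibitem[Pro03]{Pro} J. Propp, \emph{Generalized domino-shuffling}, Theoret. Comput. Sci. 303 (2003).
\bibitem[QR22]{QR} J. Quastel and D. Remenik, \emph{KP governs random growth off a 1-dimensional substrate}, Forum Math. Pi 10 (2022).
\bibitem[RS06]{RS} A. R\'akos and G. Sch\"utz, \emph{Bethe ansatz and current distribution for the TASEP with particle-dependent hopping rates}, Markov Process. Related Fields 12 (2006).
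\bibitem[Rod25]{R25} C. A. Rodriguez, \emph{Bilinear differential--difference equations and one-point distributions of some KPZ-class models}, arXiv:2509.16316.
\bibitem[Rod26]{R26} C. A. Rodriguez, \emph{Non-abelian Hirota--Miwa equations for the KPZ universality class}, arXiv:2608.02772.
\bibitem[Sch97]{Sch} G. Sch\"utz, \emph{Exact solution of the master equation for the asymmetric exclusion process}, J. Stat. Phys. 88 (1997).
\end{thebibliography}
\end{document}
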